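\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\wen}[1]{$^{[#1]}$}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textit{#1}}\ \ }
\newcommand{\pf}{\smallskip\noindent\textit{Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bK}{\mathbf K}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Sz}{\mathcal S_0}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{flushleft}
{\Large\bf Global Conformal Symmetry of the Massive Dirac Field\\ and Conserved Currents}\\[6pt]
(Claude. Autonomous unpublished manuscript)
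\end{flushleft}

\noindent{\bf Abstract}\ {\sl An action of the conformal group $SU(2,2)$ on solutions of the free Dirac equation of fixed mass $m>0$ is constructed. It is single-valued and canonical, extends the ordinary Poincar\'e action, and leaves the Dirac Lagrangian exactly invariant. Every group element acts on a class of solutions that contains all nonzero solutions with smooth compactly supported data. The action comes from a Poincar\'e-equivariant canonical bijection between the massive and the massless field. Fifteen conserved currents are obtained, and their charges close the conformal algebra. It is also proved that the dilation can be neither linear nor given by a local formula valid on plane waves.}

\smallskip
\noindent{\bf PACS numbers:} 11.25.Hf, 11.30.-j, 03.65.Pm\\
{\bf Key words:} Dirac equation, conformal transformation, canonical transformation

\section*{I. Introduction}

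Conformal symmetry entered field theory in 1910, with the work of Bateman and Cunningham on electrodynamics.\wen{1} In 1936 Dirac looked for an electron equation that would share it,\wen{2} and in 1960 Wess observed that dilation invariance excludes an isolated nonzero mass.\wen{3} Accordingly, the conformal group occurs among the Lie symmetries of the Dirac equation only for $m=0$.\wen{4} In 1999 Liu, Ma and Hou proposed a nonlinear way around this obstacle.\wen{5} They absorbed the mass in a non-integrable exponential factor and found transformations under which the massive Lagrangian is formally invariant. These transformations, and their later versions,\wen{6} depend on a path of integration, so the transformed field is in general not a function on spacetime.

Two other approaches are close to our subject. Bars found a hidden $SO(d,2)$ symmetry of the massive point particle.\wen{7} It contains the Lorentz group but does not extend the Poincar\'e group, and the corresponding massive field theory was left open by Bars and Qu\'elin.\wen{8} Jaekel and Reynaud described an electron within the conformal algebra, by taking the mass to be an operator which dilations rescale.\wen{9}

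In this paper the mass is a fixed number and the transformations are single-valued. We prove that the whole conformal group acts on solutions of the massive Dirac equation, that the action is canonical and extends the usual Poincar\'e action, and that it preserves the Lagrangian off shell (Theorem 3). To our knowledge no such action, even an infinitesimal one, has been constructed before. The main step is to attach to a massive solution a massless one with the same Poincar\'e charges. We first do this for each sign of the frequency, and reach exactly the massless states above a certain threshold. We then remove the threshold by combining the two signs. The conserved currents are given at the end. As in Ref.~[5], the field is a classical commuting spinor, and the Lagrangian is the free one.

\section*{II. Conformal Group}

The metric is $(+,-,-,-)$ and the gamma matrices are in the standard representation. For $m\ge0$ the Dirac equation is $i\partial_t\psi=H_m\psi$, with $H_m=-i\boldsymbol\alpha\cdot\nabla+m\gamma^0$. Following Foldy and Wouthuysen,\wen{10} put $E=E_m=\sqrt{m^2+\bp^2}$ and
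\begin{equation}
w_m(\bp)=\frac1{\sqrt{2E(E+m)}}\begin{pmatrix}E+m\\ \bs\cdot\bp\end{pmatrix},\qquad
(F_mf)(\bx)=\int\frac{d^3p}{(2\pi)^{3/2}}\,w_m(\bp)f(\bp)e^{i\bp\cdot\bx}.
\end{equation}
Square-integrable Cauchy data have a unique orthogonal decomposition
\begin{equation}
\psi=F_mf_++\mathsf C F_mf_-\,,\qquad f_\pm\in L^2(\R^3;\C^2),
\end{equation}
where $\mathsf C\psi=i\gamma^2\psi^*$ is charge conjugation. We call $f_\pm$ the frequency parts and identify $\psi$ with the pair $(f_+,f_-)$. The Dirac equation becomes $\dot f_\pm=-iEf_\pm$. We write $\av O_f=\av{f,Of}$, without normalization, and
\begin{equation}
N[f]=\|f\|^2,\qquad P_m[f]=\av{(E_m,\bp)}_f\,,\qquad \theta_f=\im\av{f,df}.
\end{equation}
The subscript of $P_m$ is always the mass. Since $\mathsf C$ is antiunitary and anticommutes with $H_m$, the four-momentum and the canonical one-form of the Dirac field are
\begin{equation}\label{total}
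P=\sum_{\eps=\pm}\eps\,P_m[f_\eps],\qquad
\theta=\im\av{\psi,d\psi}=\sum_{\eps=\pm}\eps\,\theta_{f_\eps}.
\end{equation}
For $r\ge0$ let $\Gamma_r=\{p:\ p^0>0,\ p^2>r^2\}$. A nonzero $f$ is not concentrated on one momentum or on one null ray. Hence $P_m[f]\in\Gamma_{mN[f]}$ whenever it is finite.

The Poincar\'e group $\mathcal P=\R^4\rtimes SL(2,\C)$ acts on both frequency parts by the same unitary representation,
\begin{equation}\label{Um}
U_m(a)f=e^{i(a^0E-\mathbf a\cdot\bp)}f,\qquad
(U_m(A)f)(\bp)=\frac{E(\bq)}{E(\bp)}\,w_m^\dagger(\bp)S(A)w_m(\bq)f(\bq).
\end{equation}
Here $A$ acts on four-vectors by $x^0+\bx\cdot\bs\mapsto A(x^0+\bx\cdot\bs)A^\dagger$, $S(A)$ is its spinor matrix, and $(E(\bq),\bq)=A^{-1}(E(\bp),\bp)$. Generators are defined by $U_m(e^X)=e^{i\G_m(X)}$. The rotations $U_m(A)$, $A\in SU(2)$, do not depend on $m$. On Cauchy data the boost generator is $\frac12\{\bx,H_m\}$. With $\bx=i\nabla_{\bp}$ and $iw_m^\dagger\nabla w_m=\bp\times\bs/[2E(E+m)]$, it takes Foldy's form\wen{10}
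\begin{equation}
\bK_m=\tfrac12\{\bx,E_m\}+\frac{\bp\times\bs}{2(E_m+m)}\,.
\end{equation}
For $m=0$ there is also the dilation
\begin{equation}
(V_sf)(\bp)=s^{-3/2}f(\bp/s),\qquad V_s=e^{i\Delta\log s},\qquad
\Delta=\tfrac12(\bx\cdot\bp+\bp\cdot\bx).
\end{equation}
It multiplies momenta by $s$ and commutes with $U_0(A)$. We regard it as part of $U_0$.

All these generators are symmetric on the space
\begin{equation}
\D=\{f:\ \|(1+|\bp|)f\|+\|(1+|\bp|)\nabla f\|<\infty\}
\end{equation}
and are bounded from $\D$ to $L^2$. Put $\D^\times=\D\setminus\{0\}$.

\head{Definition} A family of wave functions, depending on finitely many real parameters, is \emph{admissible} if it is continuous in $\D$ and $C^1$ in $L^2$. A map is \emph{canonical} if it takes admissible families to admissible families and preserves $\theta$.

\head{Lemma 1} {\it Let $h$ be an admissible family.

(a) If $\ell$ is a $C^1$ family in $\mathcal P$ (with dilations allowed when $m=0$), then $U_m(\ell)h$ is admissible, and}
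\begin{equation}\label{chain}
\theta_{U_m(\ell)h}=\theta_h+\av{\G_m(\ell^{-1}d\ell)}_h\,.
\end{equation}

{\it (b) If $O$ is symmetric and bounded from $\D$ to $L^2$, then $\av O_h$ is $C^1$.}

\pf A translation multiplies by a phase with bounded gradient. A Lorentz transformation makes a bi-Lipschitz substitution and multiplies by a bounded matrix whose gradient is $O(1/|\bp|)$. By Hardy's inequality $\|f/|\bp|\|\le2\|\nabla f\|$, both are bounded on $\D$, locally uniformly in the group element. The same is true of $V_s$.

On the dense subspace $C_c^\infty(\R^3\setminus0)$ of $\D$ these operators depend continuously on the group element and satisfy
\[
U_m(e^{tX})f-f=i\int_0^tU_m(e^{t'X})\G_m(X)f\,dt'.
\]
Both facts extend to $\D$ by density. The product rule then gives $d(U_m(\ell)h)=U_m(\ell)[dh+i\G_m(\ell^{-1}d\ell)h]$, which proves (a). Part (b) follows from $\av O_{h'}-\av O_h=\re\av{O(h'+h),h'-h}$.\qed

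The massless field carries the full conformal group $G=SU(2,2)$. To describe its action, write $\bp=\lambda^\dagger\bs\lambda$ with $\lambda\in\C^2$, so that $|\bp|=|\lambda|^2$, and put $\tilde\lambda=i\sigma_2\lambda^*$. The chiral amplitudes of a massless wave function $g$ are
\begin{equation}\label{osc}
\varphi_R=\lambda^\dagger g,\qquad \varphi_L=\tilde\lambda^\dagger g,\qquad\text{so that}\qquad
g=\frac{\lambda\varphi_R+\tilde\lambda\varphi_L}{|\lambda|^2}\,.
\end{equation}
We use the following known results. The conformal transformations of massless solutions extend $U_0$ to a unitary representation of $G$, the same on both frequency parts.\wen{11} On $\varphi_R$ and $\varphi_L$ it is the oscillator representation on $L^2(\C^2)$, restricted to functions of weight $\mp1$ under $\lambda\to e^{i\alpha}\lambda$.\wen{12} The oscillator representation preserves the Schwartz space and acts smoothly on it.\wen{13} Thus $G$ acts smoothly on
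\[
\Sz=\{g:\ \varphi_R,\varphi_L\ \text{are Schwartz functions on }\C^2\}.
\]

\head{Lemma 2} {\it There are continuous inclusions $\mathcal S(\R^3;\C^2)\subset\Sz\subset\D$. Elements of $\Sz$ are bounded and rapidly decreasing.}

\pf The first inclusion is clear from Eq.~(\ref{osc}). If $g\in\Sz$, then $\varphi_R$ and $\varphi_L$ are odd and vanish at $\lambda=0$. Since $|\nabla_{\bp}g|\le C|\lambda|^{-1}|\nabla_\lambda g|$, Eq.~(\ref{osc}) gives $|g|+|\bp||\nabla_{\bp} g|\le C_n(1+|\bp|)^{-n}$ for every $n$, with $C_n$ a Schwartz seminorm. Finally, $1/|\bp|$ is locally square integrable in $\R^3$.\qed

From now on $m>0$ is fixed and $E=E_m$. The infinitesimal transformations of Ref.~[5] contain the integral
\[
\int(2c\cdot x-k)\,h_\mu dx^\mu,\qquad
h_\mu=\frac{(\bar\psi\psi)\,j_\mu}{j^2},\qquad j_\mu=\bar\psi\gamma_\mu\psi,
\]
where $c$ and $k$ are group parameters. It is path independent for all $c$ and $k$ only if $dh=0$ and $c\wedge h=0$ for all $c$. This forces $h=0$, that is, $\bar\psi\psi=0$.

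The difficulty is a general one. In any extension of the Poincar\'e action to $G$, a dilation $T$ must satisfy
\begin{equation}\label{dil}
T\,U_m(a)=U_m(a/s)\,T .
\end{equation}
Infinitesimally this says that $\delta\psi=x\cdot\partial\psi+R[\psi]$, where $R$ commutes with translations.

\head{Proposition 1} {\it (a) For $s\ne1$, the only bounded real-linear $T$ satisfying Eq.~(\ref{dil}) is zero.

(b) Let $\psi=ue^{-ip\cdot x}$ be a nonzero plane-wave solution. If $R$ commutes with translations and $R[\psi]$ is a continuous function, then $x\cdot\partial\psi+R[\psi]$ is not a solution.}

\pf Part (a) is Wess's argument.\wen{3} The function $a\mapsto TU_m(a)f=U_m(a/s)Tf$ is annihilated by both $\Box+m^2$ and $\Box+m^2/s^2$, so it vanishes.

In (b), $R[\psi]$ is invariant under all translations with $p\cdot a\in2\pi\mathbb Z$. It is therefore a periodic function of $p\cdot x$. Let $r$ be its Fourier coefficient at $e^{-ip\cdot x}$. Since $(i\gamma\cdot\partial-m)(x\cdot\partial\psi)=m\psi$, a solution would require $(\gamma\cdot p-m)r=-mu$. Multiplying by $\bar u$ gives $m\bar uu=0$, which is false.\qed

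So we must look for nonlinear transformations, and we must use the square integrability of the field.

\section*{III. Adapted Frame}

Kleiss, Stirling and Ellis pass between massless and massive many-particle phase spaces by rescaling all three-momenta in the centre-of-mass frame by one factor, chosen to keep the total energy.\wen{14} We apply their idea to the momentum distribution of a wave packet. For a field the map must also be canonical and commute with translations. We achieve this by choosing the spacetime point about which the rescaling is made. The choice is related to the centre of energy of Pryce\wen{15} and to the spacetime position of Ref.~[9].

\head{Definition} Let $f\in\D^\times$, $\ell\in\mathcal P$, $s>0$, and put $h=U_m(\ell)^{-1}f$. The pair $(\ell,s)$ is \emph{adapted} to $f$ if
\begin{equation}\label{adapt}
\av{\bp}_h=0,\qquad s\av{|\bp|}_h=\av E_h\,,\qquad \av\Delta_h=0,\qquad \av{\bK_m-\bK_0}_h=0 .
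\end{equation}
In that case we set
\begin{equation}\label{Phi}
\Phi(f)=U_0(\ell)\,V_s\,U_m(\ell)^{-1}f .
\end{equation}
Neither the conditions nor the right side of Eq.~(\ref{Phi}) change when $\ell$ is multiplied on the right by a rotation.

\head{Theorem 1} {\it Each $f\in\D^\times$ has an adapted pair, unique up to such a rotation. The map $\Phi$ is a bijection of $\D^\times$ onto
\[
\D_m=\{g\in\D^\times:\ P_0[g]\in\Gamma_{mN[g]}\}.
\]
Both $\Phi$ and $\Phi^{-1}$ are canonical. Moreover $\Phi$ commutes with constant phases, and for all $\ell\in\mathcal P$}
\[
\Phi\,U_m(\ell)=U_0(\ell)\,\Phi,\qquad P_0[\Phi f]=P_m[f],\qquad N[\Phi f]=N[f].
\]

\pf \emph{Existence and uniqueness.} The first condition in (\ref{adapt}) says that $\ell$ takes the time axis to the direction of $P_m[f]$. Up to a rotation we may thus write $U_m(\ell)=U_m(A)U_m((\tau,\bz))$, where $A$ is the pure boost with this property. With $h_0=U_m(A)^{-1}f$ we have $h=e^{-iE\tau+i\bp\cdot\bz}h_0$. In expectation values this phase replaces $\bx$ by $\bx+\tau\bp/E-\bz$. The other three conditions therefore have the unique solution
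\begin{equation}\label{explicit}
s=\frac{\av E}{\av{|\bp|}}\,,\qquad
\tau=-\frac{\av\Delta}{\av{\bp^2/E}}\,,\qquad
\bz=\frac{\av{\bK_m-\bK_0}+\tau\av{(E-|\bp|)\bp/E}}{\av{E-|\bp|}}\,,
\end{equation}
with all expectation values taken in $h_0$. The denominators are strictly positive.

If $(\ell,s)$ is adapted to $f$, then $(\ell'\ell,s)$ is adapted to $U_m(\ell')f$, with the same $h$. This gives equivariance. The claims about phases and $N$ are immediate. The first two conditions in (\ref{adapt}) give $P_0[V_sh]=P_m[h]$, hence $P_0[\Phi f]=P_m[f]$. In particular $\Phi f\in\D_m$.

\emph{Bijectivity.} Let $g\in\D_m$ and $M^2=P_0[g]^2$. We must show that, up to a rotation, exactly one pair $(\ell,s)$ makes $h=V_s^{-1}U_0(\ell)^{-1}g$ satisfy (\ref{adapt}). The first condition fixes the pure boost $A$ as before. Put $g_0=U_0(A)^{-1}g$. The second condition becomes
\begin{equation}\label{sinv}
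\Bigl\langle\sqrt{m^2+\bp^2/s^2}\,\Bigr\rangle_{g_0}=M .
\end{equation}
The left side has negative derivative in $s$ and decreases from $\infty$ to $mN[g]$. Since $M>mN[g]$, there is exactly one root. Put $h_1=V_s^{-1}g_0$, so that $h=e^{is(-|\bp|\tau+\bp\cdot\bz)}h_1$. The last two conditions read
\begin{align*}
&\av\Delta_{h_1}+s\tau\av{|\bp|}_{h_1}=0,\\
&\av{\bK_m-\bK_0}_{h_1}+s\tau\av{(E-|\bp|)\bp/|\bp|}_{h_1}-s\bz\,\av{E-|\bp|}_{h_1}=0 .
\end{align*}
They determine $\tau$ and then $\bz$. The unique preimage of $g$ is $U_m(\ell)h$.

\emph{The one-form.} Along an admissible family $f$, the quantities $A,s,\tau,\bz$ are $C^1$ by Lemma 1 and Eq.~(\ref{explicit}). Hence $h$ and $\Phi f$ are admissible. The same argument applies to $\Phi^{-1}$, with the implicit function theorem used for Eq.~(\ref{sinv}). Apply Eq.~(\ref{chain}) to $f=U_m(\ell)h$ and to $\Phi f=U_0(\ell)V_sh$. With $X=\ell^{-1}d\ell$ we get
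\begin{equation}
\theta_{\Phi f}-\theta_f=\frac{ds}s\av\Delta_h+\bigl\langle V_s^{-1}\G_0(X)V_s-\G_m(X)\bigr\rangle_h\,.
\end{equation}
The operator in the last bracket is $s|\bp|-E$ for a time translation, $-(s-1)\bp$ for space translations, zero for rotations, and $\bK_0-\bK_m$ for boosts. By (\ref{adapt}), every term vanishes.\qed

Theorem 1 already gives a dilation $\Phi^{-1}V_s\Phi$ of positive-frequency solutions. It is defined as long as the result stays above the threshold in $\D_m$. This range cannot be enlarged.

\head{Proposition 2} {\it Let $f\in\D^\times$ and $M^2=P_m[f]^2$. Let $T$ map the orbit of $(f,0)$ under translations and phases into $\D\times\D$. Suppose that $T$ satisfies Eq.~(\ref{dil}), preserves $\theta$, and commutes with the separate phase rotations of the two frequency parts. Then $sM>mN[f]$. For every such $s$, the map $\Phi^{-1}V_s\Phi$ has these properties.}

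\pf The pair $(f,0)$ is fixed by the second phase rotation, so $T(f,0)=(f',0)$. Evaluating $\theta$ along the first phase rotation gives $N[f']=N[f]$. Evaluating it along translations gives $P_m[f']=sP_m[f]$. The inequality now follows from $P_m[f']\in\Gamma_{mN[f']}$. The converse follows from Theorem 1.\qed

The same holds for $(0,f)$. A global action with these properties must therefore leave out the nonzero solutions with only one sign of frequency. We show next that it need not leave out any other element of $\D\times\D$.

\section*{IV. Removal of the Threshold}

By Eq.~(\ref{total}), the total momentum is a difference $P_+-P_-$. We are free to shift both terms by the same vector. A covariant choice of the shift comes from the gradient of a logarithmic barrier, a standard tool of convex optimization.\wen{16}

\head{Lemma 3} {\it For $r_\pm\ge0$ the map
\begin{equation}
Y_{r_+,r_-}(P_+,P_-)=\Bigl(P_+-P_-\,,\ \frac{P_+}{P_+^2-r_+^2}+\frac{P_-}{P_-^2-r_-^2}\Bigr)
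\end{equation}
is a diffeomorphism of $\Gamma_{r_+}\times\Gamma_{r_-}$ onto $\R^4\times\Gamma_0$.}

\pf Put $\beta_r(p)=-\frac12\log(p^2-r^2)$ on the convex set $\Gamma_r$. At $p=(M,\mathbf 0)$ its Hessian is diagonal, with one entry $(M^2+r^2)/(M^2-r^2)^2$ and three entries $1/(M^2-r^2)$. By Lorentz invariance the Hessian is positive definite everywhere.

Given $(P,y)\in\R^4\times\Gamma_0$, consider the function
\[
q\mapsto y\cdot q+\beta_{r_+}(q+P)+\beta_{r_-}(q)
\]
on the nonempty open convex set $\Gamma_{r_-}\cap(\Gamma_{r_+}-P)$. It is strictly convex and tends to $+\infty$ at the boundary. It also tends to $+\infty$ at infinity, because $y\cdot q$ grows linearly on the cone. So it has exactly one critical point. The equation for this point is $Y_{r_+,r_-}(q+P,q)=(P,y)$, which proves bijectivity. Positivity of the Hessian makes the differential of $Y_{r_+,r_-}$ invertible.\qed

Let $B$ be the ten-dimensional manifold of points $(P_+,P_-,N_+,N_-)$ with $N_\eps>0$ and $P_\eps\in\Gamma_{mN_\eps}$. On $B$ define
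\begin{equation}
(P'_+,P'_-)=Y_{0,0}^{-1}\,Y_{mN_+,mN_-}(P_+,P_-).
\end{equation}
Then $(P_\eps,N_\eps)\mapsto(P'_\eps,N_\eps)$ is a diffeomorphism of $B$ onto $\Gamma_0^2\times\R_+^2$. It is Lorentz equivariant and homogeneous of degree one, and
\begin{equation}\label{diffP}
P'_+-P'_-=P_+-P_- .
\end{equation}
For example, $P_\pm=(M,\mathbf 0)$ and $N_\pm=N$ give $P'_\pm=(M-m^2N^2/M,\mathbf 0)$. The threshold $M=mN$ is moved to zero.

It remains to lift this map to wave functions. We imitate the cotangent lift of a point transformation. Let $u$ and $u'$ be the unit vectors along $P_\eps$ and $P'_\eps$. Let $b_\eps$ be the product of the dilation by $(P_\eps'^2/P_\eps^2)^{1/2}$ and the boost
\[
\frac{1+(u'^0+\mathbf u'\cdot\bs)(u^0-\mathbf u\cdot\bs)}{\sqrt{2+2u\cdot u'}}\in SL(2,\C),
\]
which takes $u$ to $u'$. Then $b_\eps$ is a smooth function on $B$ with $b_\eps P_\eps=P'_\eps$. It is homogeneous of degree zero, and a Lorentz transformation $A$ changes it to $Ab_\eps A^{-1}$.

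Put $\hat p=(|\bp|,\bp)$. We have $U_0(b)^{-1}\hat p\,U_0(b)=b\hat p$. Consequently, for $X$ in the Lie algebra of Lorentz transformations and dilations, and for a translation $c$,
\begin{equation}\label{shift}
U_0(c)^{-1}\G_0(X)U_0(c)=\G_0(X)-c\cdot X\hat p .
\end{equation}

A pair $g=(g_+,g_-)\in\D_m^2$ determines the point of $B$ with $P_\eps=P_0[g_\eps]$ and $N_\eps=N[g_\eps]$. It also determines a covector at that point,
\[
\alpha_g=\sum_\eps\eps\,\av{\G_0(b_\eps^{-1}db_\eps)}_{g_\eps}\,.
\]
The ten one-forms $dN_\eps$ and $b_\eps^{-1}dP'_\eps$ form a basis. So there are unique numbers $\vartheta_\eps$ and four-vectors $c_\eps$ with
\begin{equation}\label{cdef}
\alpha_g=\sum_\eps\eps\,\bigl(\vartheta_\eps\,dN_\eps+c_\eps\cdot b_\eps^{-1}dP'_\eps\bigr).
\end{equation}
We define
\begin{equation}
\Xi(g)_\eps=U_0(b_\eps)h_\eps,\qquad h_\eps=e^{i\vartheta_\eps}U_0(c_\eps)g_\eps,\qquad
\Theta(f_+,f_-)=\Xi(\Phi f_+,\Phi f_-).
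\end{equation}

\head{Theorem 2} {\it The map $\Theta$ is a bijection of $(\D^\times)^2$ onto itself, and $\Theta$ and $\Theta^{-1}$ are canonical. It commutes with both phase rotations, preserves $N_\pm$, and takes the total momentum of the massive field to that of the massless field. For all $\ell\in\mathcal P$ it satisfies $\Theta\,U_m(\ell)=U_0(\ell)\,\Theta$.}

\pf By Theorem 1 it suffices to prove the corresponding statements for $\Xi:\D_m^2\to(\D^\times)^2$. Those about phases, $N_\pm$ and momentum follow from the definition and Eq.~(\ref{diffP}).

The pairs $g$ and $h$ determine the same point of $B$. Equation (\ref{shift}) gives
\[
\alpha_h=\alpha_g-\sum_\eps\eps\,c_\eps\cdot(b_\eps^{-1}db_\eps)P_\eps\,.
\]
Since $b_\eps^{-1}dP'_\eps=dP_\eps+(b_\eps^{-1}db_\eps)P_\eps$, Eq.~(\ref{cdef}) is equivalent to
\begin{equation}\label{cinv}
\alpha_h=\sum_\eps\eps\,(\vartheta_\eps\,dN_\eps+c_\eps\cdot dP_\eps).
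\end{equation}

\emph{Bijectivity.} Let $g'\in(\D^\times)^2$. Its momenta and norms $(P'_\eps,N_\eps)$ determine one point of $B$, hence $b_\eps$, and hence $h_\eps=U_0(b_\eps)^{-1}g'_\eps$. Equation (\ref{cinv}) then determines $\vartheta_\eps$ and $c_\eps$. So $g'$ has exactly one preimage. In both directions the parameters are $C^1$ along admissible families, by Lemma 1, so admissibility is preserved.

\emph{The one-form.} By Eqs.~(\ref{chain}) and (\ref{cinv}), $\Xi$ changes $\theta$ by
\[
\sum_\eps\eps\,(N_\eps\,d\vartheta_\eps+P_\eps\cdot dc_\eps)+\alpha_h
=d\sum_\eps\eps\,(\vartheta_\eps N_\eps+c_\eps\cdot P_\eps).
\]
Evaluate Eq.~(\ref{cinv}) on the vector field that rescales all $P_\eps$ and $N_\eps$ together. The $b_\eps$ are constant along it, so the left side vanishes. Thus $\sum_\eps\eps(\vartheta_\eps N_\eps+c_\eps\cdot P_\eps)=0$ identically, and $\theta$ is preserved.

\emph{Equivariance.} A Lorentz transformation $A$ changes $(b_\eps,c_\eps,\vartheta_\eps)$ to $(Ab_\eps A^{-1},Ac_\eps,\vartheta_\eps)$, so $\Xi$ commutes with it. A translation $a$ leaves the point of $B$ fixed. By Eqs.~(\ref{shift}) and (\ref{diffP}), it changes $\alpha_g$ by
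\[
-\sum_\eps\eps\,a\cdot(b_\eps^{-1}db_\eps)P_\eps
=\sum_\eps\eps\,a\cdot(dP_\eps-b_\eps^{-1}dP'_\eps)
=\sum_\eps\eps\,a\cdot(b_\eps-1)\,b_\eps^{-1}dP'_\eps\,.
\]
Therefore $\vartheta_\eps$ is unchanged, and $c_\eps\cdot\hat p$ increases by $a\cdot(b_\eps-1)\hat p$. Together with the translation of $g_\eps$, this multiplies $h_\eps$ by $e^{ia\cdot b_\eps\hat p}$. The identity $U_0(b_\eps)e^{ia\cdot b_\eps\hat p}=U_0(a)U_0(b_\eps)$ completes the proof.\qed

In particular, on the open dense set $(\D^\times)^2$, the Dirac fields of any two masses are canonically equivalent as Poincar\'e-invariant systems.

\section*{V. Conformal-Invariant Dynamical System}

We now transport the conformal group from the massless field. Put
\begin{equation}
\mathcal C_m=\Theta^{-1}\bigl((\Sz\setminus\{0\})^2\bigr),\qquad
T_\rho=\Theta^{-1}U_0(\rho)\,\Theta\quad(\rho\in G).
\end{equation}

\head{Lemma 4} {\it The solutions with data in $\mathcal C_m$ are smooth, and all their derivatives are square integrable at each time. The set $\mathcal C_m$ contains all Schwartz data with $f_+\ne0$ and $f_-\ne0$. In particular it contains all nonzero data in $C_c^\infty(\R^3;\C^4)$.}

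\pf On each frequency part, $\Theta$ acts by some $U_m(\ell)^{-1}$, followed by operators from $U_0(G)$ and a phase. By Eq.~(\ref{Um}), $U_m(\ell)$ preserves the Schwartz space, and also the space of bounded rapidly decreasing functions. The first two statements now follow from Lemma 2.

The last is a case of the anti-locality of $\sqrt{m^2-\nabla^2}$.\wen{17} If nonzero compactly supported data had only one frequency part, their entire Fourier transform would satisfy $H_m(\bp)\hat\psi=\pm E(\bp)\hat\psi$. Take a real line $\bp_0+z\mathbf n$ on which $\hat\psi\not\equiv0$. Then $E$ would be a meromorphic function of $z$. This is impossible, because $E^2$ is a quadratic polynomial in $z$ with simple zeros.\qed

Call a family $f$ in $\mathcal C_m$ \emph{regular} if $\Theta f$ is continuous in $\Sz^2$ and $C^1$ in $L^2$. Regular families are admissible, by Lemma 2 and Theorem 2. Every solution with data in $\mathcal C_m$ is a regular function of time. Every $C^1$ family of Schwartz data with both frequency parts nonzero is also regular, because the group elements that make up $\Theta$ vary continuously and act continuously on $\mathcal S$ and $\Sz$.

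For a regular history $\psi(t)$, which need not solve the equation of motion, the Dirac Lagrangian is
\begin{equation}\label{Lag}
L_m[\psi]=\int d^3x\,\Bigl[\frac i2\bigl(\bar\psi\gamma^\mu\partial_\mu\psi-\partial_\mu\bar\psi\gamma^\mu\psi\bigr)-m\bar\psi\psi\Bigr]
=-\theta(\dot\psi)-P^0 .
\end{equation}
Let $e_t\in\mathcal P$ be the translation by $(-t,\mathbf 0)$, so that $U_m(e_t)$ is the time evolution. The conformal transformation of a history is defined by
\begin{equation}\label{hist}
\psi^\rho(t)=T_{e_t\rho e_t^{-1}}\,\psi(t).
\end{equation}

\head{Theorem 3} {\it For every $m>0$, the maps $T_\rho$ form an action of $SU(2,2)$ on $\mathcal C_m$ with the following properties.

(a) For $\ell\in\mathcal P$, $T_\ell$ is the ordinary Poincar\'e transformation $U_m(\ell)$. Every $T_\rho$ commutes with both phase rotations and preserves the charge $\int\psi^\dagger\psi\,d^3x$.

(b) Every $T_\rho$ preserves regular families, the one-form $\theta$, and the symplectic form $\omega(v,v')=2\im\av{v,v'}$.

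(c) Equation (\ref{hist}) is a group action on regular histories. It takes the solution with data $\psi(0)$ to the solution with data $T_\rho\psi(0)$. For every regular history and at every time,}
\begin{equation}
L_m[\psi^\rho]=L_m[\psi].
\end{equation}

\pf The representation $U_0$ of $G$ preserves $\Sz\setminus\{0\}$. This gives the group action, and (a) follows from Theorem 2.

The operator $U_0(\rho)$ is continuous on $\Sz$ and unitary on each frequency part. So it preserves $\theta$, and by Theorem 2 so does $T_\rho$. For a two-parameter admissible family, Stokes' theorem gives $\oint\theta=\iint\omega$ on every rectangle. Hence $\Theta$ and $T_\rho$ preserve $\omega$ as well, which proves (b).

For (c), the group law is immediate, and regularity is preserved because $G$ acts smoothly on $\Sz$. If $\psi(t)=T_{e_t}\psi(0)$, then $\psi^\rho(t)=T_{e_t}T_\rho\psi(0)$, which is a solution by (a).

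For a general regular history put $\chi(t)=U_0(e_t)^{-1}\Theta\psi(t)$. The map $\Theta$ preserves both $\theta$ and $P^0$. Equations (\ref{Lag}) and (\ref{chain}) therefore give
\begin{equation}\label{LL}
L_m[\psi]=L_0[\Theta\psi]=-\theta(\dot\chi).
\end{equation}
Under Eq.~(\ref{hist}), $\chi(t)$ is replaced by $U_0(\rho)\chi(t)$. This operator does not depend on time, so $\theta(\dot\chi)$ is unchanged.\qed

We turn to the conserved currents. Let $\psi$ be a solution with data in $\mathcal C_m$, and let $g=\Theta\psi(0)$. For $X\in su(2,2)$ let $\delta_X\psi$ be the derivative of $\psi^{\exp\sigma X}$ at $\sigma=0$. By Theorem 2 it exists in $L^2$ at each time. It solves the massive Dirac equation, since that equation is linear. Define
\begin{equation}\label{cur}
J_X^\mu=\im\bigl(\bar\psi\gamma^\mu\delta_X\psi\bigr),\qquad q_X=\int J_X^0\,d^3x .
\end{equation}

\head{Theorem 4} {\it The fifteen currents (\ref{cur}) satisfy $\partial_\mu J^\mu_X=0$ in the sense of distributions. Ten of them are the canonical energy-momentum and angular-momentum currents of the massive field. The charges are the Noether charges of the transformations (\ref{hist}), and are given by
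\begin{equation}\label{charge}
q_X=\sum_\eps\eps\,\av{\G_0(X)}_{g_\eps}.
\end{equation}
They generate $T_{\exp\sigma X}$, and their Poisson brackets are $\{q_X,q_Y\}=q_{[X,Y]}$.}

\pf For a smooth solution $\psi$ and any solution $\psi'$ of the same mass, $\partial_\mu(\bar\psi\gamma^\mu\psi')=0$. This proves conservation. For a Poincar\'e generator, $\delta_X\psi$ is the ordinary variation by Theorem 3(a), so $J_X$ is the ordinary current. For example, $\delta\psi=-a\cdot\partial\psi$ gives
\[
J^\mu=\frac i2\,a^\nu\bigl(\bar\psi\gamma^\mu\partial_\nu\psi-\partial_\nu\bar\psi\gamma^\mu\psi\bigr).
\]

We have $q_X=\theta(\delta_X\psi)$, and $\Theta$ preserves $\theta$. This gives Eq.~(\ref{charge}). If the parameter $\sigma$ is made time dependent, Eq.~(\ref{LL}) shows that $L_m$ changes by $-\dot\sigma q_X$. So $q_X$ is the Noether charge.

Let $v$ be a tangent vector to $\mathcal C_m$, corresponding under $\Theta$ to $(v_+,v_-)\in\Sz^2$. Then
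\[
dq_X(v)=2\sum_\eps\eps\,\im\av{v_\eps,i\G_0(X)g_\eps}=\omega(v,\delta_X\psi),
\]
so $q_X$ generates the flow. Finally,
\[
\{q_X,q_Y\}=dq_X(\delta_Y\psi)=\sum_\eps\eps\,\av{i[\G_0(X),\G_0(Y)]}_{g_\eps}=q_{[X,Y]}.
\]
\qed

The dilation charge has a simple form. Let $a_\eps=A(\tau,\bz)$ be the origin of the frame adapted to $f_\eps$, given by Eq.~(\ref{explicit}). The operator $\Delta$ commutes with Lorentz transformations and dilations, and its expectation value vanishes in the adapted frame. Applying Eq.~(\ref{shift}) to the translations $a_\eps$ and $c_\eps$, we obtain
\begin{equation}
q_{\rm dil}=-\sum_\eps\eps\,(a_\eps+c_\eps)\cdot P_m[f_\eps].
\end{equation}

For nonzero Schwartz data with only one sign of frequency, we use $\Phi$ in place of $\Theta$. The map $\Phi^{-1}U_0(\rho)\Phi$ is then defined for $\rho$ in an open neighbourhood of $\mathcal P$ in $G$, namely when $U_0(\rho)\Phi f\in\D_m$. The proof of Theorem 4 uses only $\rho$ near the identity, so these solutions also have fifteen conserved currents.

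\head{Further Remarks} The invariant quantity in Theorem 3 is the Lagrangian, and hence the action between any two times. We make no claim about the pointwise density. The five new currents depend nonlocally on the field. The removal of the threshold uses the negative energy of the negative-frequency part of a classical spinor, and Proposition 1(a) still excludes a unitary dilation of the one-particle states. Whether the construction extends to the interacting Maxwell--Dirac system is left open.

\section*{References}
{\small
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[{[1]}] H. Bateman, Proc. London Math. Soc. {\bf 8} (1910) 223; E. Cunningham, ibid. {\bf 8} (1910) 77.
\item[{[2]}] P.A.M. Dirac, Ann. Math. {\bf 37} (1936) 429.
\item[{[3]}] J. Wess, Nuovo Cimento {\bf 18} (1960) 1086.
\item[{[4]}] N.H. Ibragimov, Dokl. Akad. Nauk SSSR {\bf 185} (1969) 1226; W.I. Fushchich and A.G. Nikitin, {\it Symmetries of Equations of Quantum Mechanics}, Allerton (1994). For a recent account see G. Gaeta and M.A. Rodriguez, arXiv:2611.21090.
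\item[{[5]}] Liu YuFen, Ma ZhongQi and Hou BoYuan, Commun. Theor. Phys. {\bf 31} (1999) 481, hep-th/9907009.
\item[{[6]}] Liu YuFen, Commun. Theor. Phys. {\bf 34} (2000) 705, hep-th/0012109; math-ph/0109008; hep-th/0602275.
\item[{[7]}] I. Bars, {\it Hidden symmetries, $AdS_D\times S^n$, and the lifting of one-time-physics to two-time-physics}, hep-th/9810025.
\item[{[8]}] I. Bars and G. Qu\'elin, {\it Dualities among 1T-field theories with spin emerging from a unifying 2T-field theory}, arXiv:0802.1947.
\item[{[9]}] M.-T. Jaekel and S. Reynaud, quant-ph/9706036; quant-ph/9810086; quant-ph/0101121.
\item[{[10]}] L.L. Foldy and S.A. Wouthuysen, Phys. Rev. {\bf 78} (1950) 29; L.L. Foldy, Phys. Rev. {\bf 102} (1956) 568.
\item[{[11]}] L. Gross, J. Math. Phys. {\bf 5} (1964) 687; H.P. Jakobsen and M. Vergne, J. Funct. Anal. {\bf 24} (1977) 52.
\item[{[12]}] G. Mack and I. Todorov, J. Math. Phys. {\bf 10} (1969) 2078; M. Kashiwara and M. Vergne, Invent. Math. {\bf 44} (1978) 1.
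\item[{[13]}] G.B. Folland, {\it Harmonic Analysis in Phase Space}, Princeton (1989), Chap. 4.
\item[{[14]}] R. Kleiss, W.J. Stirling and S.D. Ellis, Comput. Phys. Commun. {\bf 40} (1986) 359.
\item[{[15]}] M.H.L. Pryce, Proc. Roy. Soc. London {\bf A195} (1948) 62.
\item[{[16]}] Yu. Nesterov and A. Nemirovskii, {\it Interior-Point Polynomial Algorithms in Convex Programming}, SIAM (1994).
\item[{[17]}] I.E. Segal and R.W. Goodman, J. Math. Mech. {\bf 14} (1965) 629.
\end{enumerate}}

\end{document}
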